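\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Proposition}[lem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newcommand{\pf}[1]{\noindent\emph{\textbf{Proof of #1.}}}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Asymptotically tight bound on the minimum degree to guarantee pentagon-free graphs to be $c$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\mathcal H$ of graphs, let $\delta_\chi(\mathcal H,c)$ be the infimum of $\alpha$ such that all large $n$-vertex $\mathcal H$-free graphs of minimum degree at least $\alpha n$ are $c$-colorable. The problem of determining this function goes back to Erd\H{o}s and Simonovits. For the pentagon, Thomassen proved that $\delta_\chi(C_5,c)\le 6/c$, and the order of magnitude has remained open. We solve the problem asymptotically by showing that both $\delta_\chi(C_5,c)$ and $\delta_\chi(\{C_3,C_5\},c)$ equal $(1+o(1))/c$ as $c\to\infty$. The main step is a construction of graphs with odd girth at least $7$, minimum degree $(1-o(1))n/c$ and chromatic number greater than $c$. We also show that $\delta_\chi(C_{2k+1},c)=O(c^{-8/7})$ for each $k\ge3$, so the pentagon is the only odd cycle for which the order is $1/c$.
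\end{abstract}

\noindent{\bf Keywords:} odd cycle; chromatic profile; minimum degree condition.

\noindent{\bf Mathematics Subject Classification.} 05C35, 05C15.

\section{Introduction}

Let $\mathcal H$ be a family of graphs. A graph is $\mathcal H$-free if none of its subgraphs is a copy of a member of $\mathcal H$. Forbidding finitely many cycles does not bound the chromatic number $\chi(G)$, but it may do so when the minimum degree $\delta(G)$ is large. The \emph{chromatic profile} $\delta_\chi(\mathcal H,c)$ is the infimum of $\alpha$ such that, for all sufficiently large $n$, every $n$-vertex $\mathcal H$-free graph $G$ with $\delta(G)\ge\alpha n$ has $\chi(G)\le c$. Erd\H{o}s and Simonovits \cite{ES} raised the problem of determining it in 1973; see also \cite[Problem 45]{ABGKM}. For the triangle the answer is known.

\begin{thm}[Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}; H\"aggkvist \cite{Hag}; Jin \cite{Jin}; Brandt and Thomass\'e \cite{BT}]\label{triangle}
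We have $\delta_\chi(C_3,2)=2/5$, $\delta_\chi(C_3,3)=10/29$, and $\delta_\chi(C_3,c)=1/3$ for $c\ge4$.
\end{thm}

For two colors, Yuan and Peng settled the problem for families of odd cycles.

\begin{thm}[Yuan and Peng \cite{YP}]\label{YP}
If $C_{2k+1}$ is the longest member of a family $\mathcal C$ of odd cycles and $C_{2\ell+1}$ is the shortest odd cycle outside $\mathcal C$, then
$$\delta_\chi(\mathcal C,2)=\max\left\{\frac1{2(2\ell+1)},\frac2{2k+3}\right\}.$$
\end{thm}

The idea behind Theorem \ref{YP} is that the chromatic number and the minimum degree can come from different parts of the graph. A core of bounded order carries the chromatic number, and bipartite blocks attached to it supply the degrees. Conversely, the forbidden cycle makes the neighborhoods of the core vertices almost disjoint, which limits their number. With a clique as the core, Yan, Peng and Yuan \cite{YPY} proved that $\delta_\chi(C_{2k+1},c)=1/(2c+2)$ for $c\ge3$ and $k\ge3c+4$.

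Much less is known when the cycle is fixed and $c$ grows. Erd\H{o}s and Simonovits \cite{ES} asked whether $\delta_\chi(C_5,c)$ tends to zero, and Thomassen showed that it does.

\begin{thm}[Thomassen \cite{Tho}]\label{Tho}
We have $\delta_\chi(C_5,c)\le 6/c$, and $\delta_\chi(C_{2k+1},c)=O(1/c)$ for each fixed $k\ge2$.
\end{thm}

The lower bounds recorded in \cite{BFMPS,NWX,YPY} are far below $1/c$. The most recent estimates that we know of for the pentagon are the following.

\begin{thm}[Wang, Wang and Xu \cite{WWX}]\label{WWX}
Let $c\ge4$ and $r=2\lfloor c/2\rfloor$. Then
$$\frac1{3\cdot2^c-2}\le\delta_\chi(\{C_3,C_5\},c)\le\frac{2r}{2r(r+1)+1}.$$
\end{thm}

How fast does $\delta_\chi(C_5,c)$ actually decay? Giving a private block to every vertex of a small core yields a polynomial lower bound. It cannot yield more than order $c^{-3}$, since the Ramsey bound in \cite{EFRS} implies that a $C_5$-free graph of chromatic number greater than $c$ has $\Omega(c^3)$ vertices. We keep the division into a core and bipartite blocks, but we use blow-ups of graphs of large girth as blocks and let a very large core share them. This determines both the order of magnitude and the leading constant. Our main result is as follows.

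\begin{thm}\label{mainn}
As $c\to\infty$,
$$\frac{1-o(1)}{c}\le\delta_\chi(\{C_3,C_5\},c)\le\delta_\chi(C_5,c)\le\frac1{c+1}.$$
Furthermore, $\delta_\chi(C_{2k+1},c)=O(c^{-8/7})$ for each fixed $k\ge3$.
\end{thm}

Together with Theorem \ref{triangle}, this gives, for every nonempty family $\mathcal C$ of odd cycles,
$$\lim_{c\to\infty}c\cdot\delta_\chi(\mathcal C,c)=
\begin{cases}
\infty&\text{if }\mathcal C=\{C_3\},\\
1&\text{if }\mathcal C=\{C_5\}\text{ or }\mathcal C=\{C_3,C_5\},\\
0&\text{otherwise.}
\end{cases}$$
The middle inequality in Theorem \ref{mainn} holds by definition, so it is enough to prove the following explicit form.

\begin{thm}\label{main}
(i) Let $0<\epsilon<1/10$, let $c$ be sufficiently large in terms of $\epsilon$, and let $n$ be sufficiently large in terms of $\epsilon$ and $c$. Then there is an $n$-vertex $\{C_3,C_5\}$-free graph $G$ with $\delta(G)\ge n/((1+7\epsilon)c)$ and $\chi(G)>c$.

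(ii) Let $c\ge2$, let $\gamma>1/(c+1)$, and let $n$ be sufficiently large. Then every $n$-vertex $C_5$-free graph $G$ with $\delta(G)\ge\gamma n$ has $\chi(G)\le c$.

(iii) Let $k\ge3$ and $M\ge1$. Then every $n$-vertex $C_{2k+1}$-free graph $G$ with $\delta(G)\ge n/M$ has $\chi(G)=O(M^{7/8})$, where the implied constant depends only on $k$.
\end{thm}

\noindent\textbf{Remark.} Part (i) is the main contribution. Part (ii) is a short combination of Thomassen's packing argument \cite{Tho} with a bound on common neighborhoods of the kind used in \cite{YP,YPY}; for $\{C_3,C_5\}$-free graphs this argument already appears in \cite{WWX}.

Several earlier ideas enter part (i). The core is related to the graphs of Gy\'arf\'as, Jensen and Stiebitz \cite{GJS} and to Linial's neighborhood graphs \cite{Lin}. Excluding each color by a suitably chosen neighbor follows Kuhn and Wattenhofer \cite{KW}. The use of hemispheres comes from the proofs of Kneser's conjecture by B\'ar\'any \cite{Bar} and Greene \cite{Gre}. For homomorphism thresholds, shared blocks were used in \cite{BSTW}, and Theorem \ref{sparse} below was used in \cite{WWX}.

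\medskip
We write $[c]=\{1,\dots,c\}$. For a graph $G$, let $N(v)$ be the neighborhood of a vertex $v$, let $B_r(v)$ be the set of vertices at distance at most $r$ from $v$, and let $G[S]$ be the subgraph induced by $S$. To blow up a vertex is to replace it by an independent set of copies with the same neighbors. The unit sphere of $\mathbb R^{d+1}$ is denoted by $\mathbb S^d$.

\section{Proof of Theorem \ref{main}}

We will apply four known results.

\begin{thm}[Erd\H{o}s and Sachs \cite{Sachs}]\label{regular}
For $D,g\ge3$ there is a $D$-regular graph of girth at least $g$ with at most $4D^g$ vertices.
\end{thm}

\begin{thm}[Ne\v{s}et\v{r}il and Zhu \cite{NZ}]\label{sparse}
Let $H$ be a graph with $\chi(H)>c$. For every $g$ there is a graph $H'$ of girth greater than $g$ such that $\chi(H')>c$ and $H'$ has a homomorphism to $H$.
\end{thm}

\begin{thm}[Suen's inequality; see Janson \cite{Jan}]\label{suen}
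Let $(I_i)$ be indicator variables indexed by the vertices of a finite graph, such that any two disjoint subfamilies with no edge between them are independent. Put $m_0=\sum_i\mathbb EI_i$, $m_1=\sum_{\{i,j\}:i\sim j}\mathbb E(I_iI_j)$ and $m_2=\max_i\sum_{j\sim i}\mathbb EI_j$. Then
$$\Pr\Big(\sum_iI_i=0\Big)\le\exp\big(-m_0+m_1\exp(2m_2)\big).$$
\end{thm}

\begin{lem}[{\cite[Theorem 7.1]{CPPPR}}; see also \cite{EFRS}]\label{ball}
If $G$ is $C_{2k+1}$-free, then $\chi(G[B_k(v)])\le4k$ for every vertex $v$.
\end{lem}

We also use the minimax theorem for concave-convex functions, and the Borsuk--Ulam theorem in the form that every continuous odd map $\mathbb S^d\to\mathbb R^d$ has a zero.

\medskip
\pf{Theorem \ref{main}(i)} Fix $\epsilon$. Asymptotic notation refers to $c\to\infty$. Put
$$D=\lfloor(\ln c)^{1/4}\rfloor,\qquad K=2^{D^2},\qquad \eta=\epsilon^2/4,\qquad d=102c.$$
Taking the bipartite double cover of a graph from Theorem \ref{regular}, we get a $D$-regular bipartite graph of girth greater than $D$ with at most $8D^{D+1}=o(c)$ vertices. Let $\Gamma$ be a disjoint union of copies of this graph such that $N=|V(\Gamma)|$ satisfies
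\begin{equation}\label{eqN}
(1+5\epsilon)cD\le N\le(1+6\epsilon)cD.
\end{equation}
We call the vertices of $\Gamma$ \emph{points}. Note that $d=o(N)$, that every fixed power of $D$ is $o(K)$, and that every fixed power of $K$ is $o(N)$.

For a family $F$ of sets of points, let $\Lambda$ be the graph obtained from $\Gamma$ by adding each $e\in F$ as a new vertex joined to the points of $e$.

\begin{claim}\label{labels}
There is a family $F$ of $D$-sets of points such that $\Lambda$ has girth greater than $16$, and every set of at least $\epsilon N/2$ points contains more than $KN$ members of $F$.
\end{claim}

\pf{Claim \ref{labels}} Add $K^2N$ new vertices to $\Gamma$, and join each of them to $D$ points chosen independently and uniformly at random. Consider a cycle of length at most $16$ in the resulting multigraph, where double edges count as cycles. It contains $t$ new vertices for some $1\le t\le8$, and deleting them leaves $t$ paths of $\Gamma$, possibly single points. So the expected number of such cycles is
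$$O\Big(\sum_{t=1}^8(K^2N)^t\cdot D^{2t}\cdot N^tD^{16}\cdot N^{-2t}\Big)=o(N).$$
For a fixed set of at least $\epsilon N/2$ points, the number of new vertices with all their neighbors in this set is binomial with mean at least $(\epsilon/2)^DK^2N\ge4KN$. By Chernoff's inequality it is less than $2KN$ with probability at most $\exp(-KN/2)=o(2^{-N})$. Hence in some outcome this number is at least $2KN$ for all such sets, and there are at most $N$ cycles of length at most $16$. Delete one new vertex from each of these cycles, and let $F$ consist of the neighborhoods of the remaining new vertices. \epf

We call the members of $F$ \emph{labels}. By the girth condition, each label is independent in $\Gamma$, and two distinct labels share at most one point. Every vertex of $\Lambda$ is adjacent to exactly $D$ points. Two labels $e,f$ are \emph{compatible} if no vertex of $\Lambda$ has both a neighbor in $e$ and a neighbor in $f$.

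Define a graph $H$ as follows. Its vertices are the pairs $(e,X)$, where $e$ is a label and $X$ is an independent set of $\Gamma$. Two vertices $(e,X)$ and $(f,Y)$ are adjacent if
\begin{equation}\label{adj}
e\text{ and }f\text{ are compatible},\qquad f\subseteq X,\qquad e\subseteq Y,\qquad X\cap Y=\emptyset.
\end{equation}
In the final graph, $e$ will be the set of points adjacent to a core vertex, and $X$ will contain the labels of its neighbors in the core. The following statement is the heart of the proof.

\begin{Proposition}\label{core}
We have $\chi(H)>c$.
\end{Proposition}

\pf{Proposition \ref{core}} Suppose that $\varphi:V(H)\to[c]$ is a proper coloring. We will find a label $e$ and a set $U$ of points such that, for each color $a$, many labels $f\subseteq U$ have the following property: $\varphi(e,X)\ne a$ whenever $f\subseteq X\subseteq U$. We then choose one such label for each color so that their union $X$ is independent. This leaves no color for $(e,X)$.

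``Many'' will be measured on $102$ scales. Let
$$s_0=\lceil(1/2+\epsilon)D\rceil,\qquad s_j=\lceil D^{1+j/5}\rceil\quad(1\le j\le100),\qquad s_{101}=D^{25}.$$
Then $s_{100}=D^{21}$, and $s_{j+1}\le3D^{0.2}s_j$ for $j\le99$. An \emph{index} is a pair $\alpha=(a,j)$ with $a\in[c]$ and $0\le j\le101$. There are $d$ indices.

For a probability distribution $\sigma$ on $F$ and a point $b$, write $\sigma[b]=\sum_{f\ni b}\sigma(f)$, so that $\sum_b\sigma[b]=D$. Let $\mathcal P$ be the set of tuples $\mu=(\mu_\alpha)$ of probability distributions on $F$, one for each index, such that
\begin{equation}\label{poly}
\mu_{(a,j)}(f)\le\frac1K,\qquad \mu_{(a,j)}[b]\le\frac1{s_j},\qquad\sum_\alpha\mu_\alpha[b]\le D
\end{equation}
for all indices $(a,j)$, labels $f$ and points $b$.

The set $\mathcal P$ is compact and convex. It is also nonempty. Indeed, Claim \ref{labels} allows us to choose greedily $K$ families of pairwise disjoint labels, each covering at least $N/2$ points, with no label used twice. The uniform distribution $\sigma$ on all these labels has $\sigma(f)\le2D/(KN)$ and $\sigma[b]\le2D/N$. Since $2dD/N\le204$, taking $\mu_\alpha=\sigma$ for every $\alpha$ satisfies \eqref{poly}.

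Choose a vector $u_b\in\mathbb R^{d+1}$ for each point $b$ so that any $d+1$ of them are linearly independent. The $(d+1)$st smallest of the numbers $|\langle z,u_b\rangle|$ is a positive continuous function of $z\in\mathbb S^d$. After scaling the vectors, we may therefore assume that for every $z\in\mathbb S^d$,
\begin{equation}\label{general}
|\langle z,u_b\rangle|\ge2\quad\text{for all but at most $d$ points $b$.}
\end{equation}
Let $\rho(t)=\min\{1,\max\{0,t\}\}$, and let $h_z(X)=\min_{b\in X}\langle z,u_b\rangle$ for a nonempty set $X$ of points. For labels $e,f$ and a color $a$, put
$$p_a^z(e,f)=\max\{\rho(h_z(X)):f\subseteq X,\ \varphi(e,X)=a\},\qquad w^z(e)=\rho(h_{-z}(e)-1),$$
where the maximum of the empty set is $0$. If $e$ and $f$ are compatible, then
\begin{equation}\label{prod}
p_a^z(e,f)\cdot p_a^{-z}(f,e)=0.
\end{equation}
Otherwise there are vertices $(e,X)$ and $(f,Y)$ of color $a$ with $f\subseteq X$, $e\subseteq Y$, $h_z(X)>0$ and $h_{-z}(Y)>0$. Then $X\cap Y=\emptyset$, so these vertices are adjacent, a contradiction. Define
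$$g_a^z(e,f)=2w^z(e)-2w^{-z}(f)+
\begin{cases}
p_a^z(e,f)-p_a^{-z}(f,e)&\text{if $e,f$ are compatible},\\
0&\text{otherwise.}
\end{cases}$$
This function is continuous in $z$, and $g_a^{-z}(f,e)=-g_a^z(e,f)$. We extend it bilinearly to pairs of distributions on $F$.

\begin{claim}\label{balance}
There are $z\in\mathbb S^d$ and $\nu,\mu\in\mathcal P$ with the following properties. Call a label $f$ \emph{saturated} if $\nu_\alpha(f)=1/K$ for some $\alpha$, and call a point $b$ \emph{saturated} if $\sum_\alpha\nu_\alpha[b]=D$.

(i) At least $(N-d)/2$ points $b$ satisfy $\langle z,u_b\rangle\le-2$.

(ii) Let $\alpha=(a,j)$, and let $\sigma$ be the uniform distribution on $s_j$ pairwise disjoint unsaturated labels containing no saturated point. Then $g_a^z(\sigma,\mu_\alpha)\le2/K$.
\end{claim}

\pf{Claim \ref{balance}} For $z\in\mathbb S^d$ and $\nu,\mu\in\mathcal P$, let
$$\Phi_z(\nu,\mu)=\sum_{\alpha=(a,j)}\Big(g_a^z(\nu_\alpha,\mu_\alpha)-\|\nu_\alpha\|_2^2+\|\mu_\alpha\|_2^2\Big).$$
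This is strictly concave in $\nu$ and strictly convex in $\mu$. It therefore has a unique saddle point $(\nu(z),\mu(z))$, where $\nu$ maximizes and $\mu$ minimizes. A limit of saddle points is a saddle point, so by compactness and uniqueness $(\nu(z),\mu(z))$ is continuous in $z$. Since $\Phi_{-z}(\mu,\nu)=-\Phi_z(\nu,\mu)$, we have $\nu(-z)=\mu(z)$ and $\mu(-z)=\nu(z)$. Thus
$$z\longmapsto\big(g_a^z(\nu_\alpha(z),\mu_\alpha(z))\big)_{\alpha=(a,j)}$$
is a continuous odd map from $\mathbb S^d$ to $\mathbb R^d$. Let $z$ be a zero of this map. As $-z$ is also a zero, \eqref{general} allows us to assume (i). Put $\nu=\nu(z)$ and $\mu=\mu(z)$.

Let $\alpha$ and $\sigma$ be as in (ii), and replace $\nu_\alpha$ by $(1-t)\nu_\alpha+t\sigma$. For small $t>0$ the tuple stays in $\mathcal P$. Indeed, $\sigma$ satisfies the second constraint in \eqref{poly}, and the other two constraints are strict at every label and point where the weight increases. So the derivative of $\Phi_z$ at $t=0$ is not positive. As $g_a^z(\nu_\alpha,\mu_\alpha)=0$, this gives
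$$g_a^z(\sigma,\mu_\alpha)\le2\langle\nu_\alpha,\sigma-\nu_\alpha\rangle\le2/K.$$
This completes the proof of Claim \ref{balance}. \epf

Fix $z,\nu,\mu$ as in Claim \ref{balance}. There are at most $dK$ saturated labels and at most $d$ saturated points. Let
$$W=\{b:\langle z,u_b\rangle\le-2\},\qquad U=\{b:\langle z,u_b\rangle\ge1\}.$$
A label is \emph{free} if it is unsaturated, is contained in $W$, and contains no saturated point. For a label $e\subseteq W$ and a color $a$, let
\begin{align*}
Q(e)&=\{f\in F: f\subseteq U,\text{ and $e,f$ are not compatible}\},\\
R_a(e)&=\{f\in F: f\subseteq U,\text{ and $\varphi(e,X)\ne a$ for all independent $X$ with }f\subseteq X\subseteq U\}.
\end{align*}
Since $w^z(e)=1$, we have $g_a^z(e,f)\ge-1$ for all $f$, and $g_a^z(e,f)\ge0$ for $f\in Q(e)$. If $f\not\subseteq U$, then $w^{-z}(f)=0$, so $g_a^z(e,f)\ge1$. If $f\subseteq U$ and $f\notin Q(e)\cup R_a(e)$, then $p_a^z(e,f)=1$, so $g_a^z(e,f)\ge1$ by \eqref{prod}. Hence, for $\alpha=(a,j)$,
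\begin{equation}\label{payoff}
g_a^z(e,\mu_\alpha)\ge1-\mu_\alpha(Q(e))-2\mu_\alpha(R_a(e)).
\end{equation}
Let $\mathcal E_\alpha$ be the family of free labels $e$ with $\mu_\alpha(R_a(e))<\eta$. The case $j=0$ of the next claim is the source of the sharp constant.

\begin{claim}\label{cover}
For every index $\alpha=(a,j)$ there is a set $Z_\alpha$ of fewer than $s_j$ points which meets all but at most $D^{52}$ members of $\mathcal E_\alpha$.
\end{claim}

\pf{Claim \ref{cover}} Let $\mathcal M$ be a family of pairwise disjoint labels $e\subseteq W$, each with $\mu_\alpha(Q(e))\ge1-\epsilon$. We first show that
\begin{equation}\label{eqM}
|\mathcal M|<(1-\epsilon)s_0.
\end{equation}
Suppose not. Since $U\cap W=\emptyset$, each $f\in Q(e)$ is joined to $e$ by a path of length $4$ in $\Lambda$. This path is unique by the girth condition.

Take distinct $e_1,e_2\in\mathcal M$, so that $\mu_\alpha(Q(e_1)\cap Q(e_2))\ge1-2\epsilon$. For $f\in Q(e_1)\cap Q(e_2)$, the union of the two paths from $f$ to $e_1$ and $e_2$ is a tree. So these paths agree for $t$ steps and then separate at a vertex $v$, which is the midpoint of a path of length $8-2t$ from $e_1$ to $e_2$. As $\Lambda$ has girth greater than $16$, there is only one path of length at most $8$ from $e_1$ to $e_2$. Thus $t$ and $v=v(e_1,e_2)$ do not depend on $f$. We have $t\le2$ because $e_1\cap e_2=\emptyset$. If $t\le1$, then all members of $Q(e_1)\cap Q(e_2)$ contain a common point, and \eqref{poly} gives $1-2\epsilon\le1/s_0$, which is false. So $t=2$.

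For any third label $e_3\in\mathcal M$ there is some $f\in Q(e_1)\cap Q(e_2)\cap Q(e_3)$, because $3\epsilon<1$. Both $v(e_1,e_2)$ and $v(e_1,e_3)$ are the middle vertex of the path from $f$ to $e_1$, so they are equal. Therefore $v$ has a neighbor in every member of $\mathcal M$, and hence at least $|\mathcal M|$ neighbors in $W$. It also has a neighbor in every member of $Q(e_1)\cap Q(e_2)$, and hence at least $(1-2\epsilon)s_0$ neighbors in $U$ by \eqref{poly}. Since $v$ is adjacent to exactly $D$ points,
$$D\ge(2-3\epsilon)s_0\ge(2-3\epsilon)(1/2+\epsilon)D>D.$$
This contradiction proves \eqref{eqM}.

Now suppose that $\mathcal E_\alpha$ has $s_j$ pairwise disjoint members, and let $\sigma$ be the uniform distribution on them. By \eqref{eqM}, more than $\epsilon s_j$ of them have $\mu_\alpha(Q(e))<1-\epsilon$. Averaging \eqref{payoff} gives
$$g_a^z(\sigma,\mu_\alpha)\ge\epsilon^2-2\eta=\epsilon^2/2>2/K,$$
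contrary to Claim \ref{balance}(ii). So $\mathcal E_\alpha$ has no $s_j$ pairwise disjoint members.

Let $Z_\alpha$ be the set of points lying in more than $s_jD$ members of $\mathcal E_\alpha$. If $Z_\alpha$ contained $s_j$ points, we could greedily choose disjoint members through them. Indeed, at each step we must avoid the earlier labels and the later points, fewer than $s_jD$ points in all, and each of these lies in at most one label through the current point. So $|Z_\alpha|<s_j$. Among the members missing $Z_\alpha$, a maximal disjoint subfamily covers fewer than $s_jD$ points. Each of these points lies in at most $s_jD$ members. Hence at most $(s_jD)^2\le D^{52}$ members miss $Z_\alpha$. \epf

We say that two sets of points \emph{conflict} if an edge of $\Gamma$ joins a point of one to a point of the other. For indices $\alpha,\beta$, let $\kappa(\alpha,\beta)$ be the probability that two labels drawn independently from $\mu_\alpha$ and $\mu_\beta$ conflict. Put
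$$\theta=D^{-30},\qquad T_\alpha=\{b:\mu_\alpha[b]\ge\theta\},$$
so that $|T_\alpha|\le D^{31}$. Two points lie in at most one label. Hence, by \eqref{poly}, every set $T$ of points satisfies
\begin{equation}\label{two}
\mu_\alpha(\{f:|f\cap T|\ge2\})\le|T|^2/K.
\end{equation}

\begin{claim}\label{kappa}
(i) For every index $\alpha$ we have $\sum_\beta\kappa(\alpha,\beta)\le D^3$.

(ii) If $\alpha=(a,i)$, $\beta=(a',j)$ and $i\le j$, then $\kappa(\alpha,\beta)\le9/s_i$.
\end{claim}

\pf{Claim \ref{kappa}} We have $\kappa(\alpha,\beta)\le\sum\mu_\alpha[b]\mu_\beta[b']$, where the sum is over ordered pairs $(b,b')$ of adjacent points. Summing over $\beta$ and using the third constraint in \eqref{poly} gives (i).

For (ii), the terms with $b\notin T_\alpha$ or $b'\notin T_\beta$ contribute at most $2\theta D^2\le1/s_i$. By \eqref{two},
$$\sum_{b\in T_\alpha}\mu_\alpha[b]=\sum_f\mu_\alpha(f)|f\cap T_\alpha|\le1+D\cdot D^{62}/K\le2,$$
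and the same holds for $\beta$. A graph of girth greater than $D$ and minimum degree at least $3$ has at least $2^{\lfloor D/2\rfloor}>2D^{31}$ vertices. So every nonempty subgraph of $\Gamma[T_\alpha\cup T_\beta]$ has a vertex of degree at most $2$, and we can orient $\Gamma[T_\alpha\cup T_\beta]$ with all outdegrees at most $2$. Among the remaining terms, those with $b\to b'$ contribute at most $4/s_j$, and those with $b'\to b$ contribute at most $4/s_i$. This proves (ii). \epf

Next we choose the label $e$ and assign a scale $j(a)$ to each color $a$. Once this is done, we abbreviate the index $(a,j(a))$ to $a$ in $\mu_a$, $T_a$ and $\kappa(a,a')$.

\begin{claim}\label{choose}
There are a label $e\subseteq W$ and numbers $j(a)\in\{0,\dots,101\}$, $a\in[c]$, such that the following hold with $A=\{a:j(a)\le99\}$ and $A'=\{a:j(a)\le100\}$.

(i) $\mu_a(R_a(e))\ge\eta$ for every $a\in[c]$.

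(ii) $|A|\le D^{22}$ and $|A'|\le D^{26}$.

(iii) For every $a'\in A'$, we have $\sum_{a\in A,\ j(a)\le j(a')}\kappa(a,a')\le D^{-1/2}$.
\end{claim}

\pf{Claim \ref{choose}} Call a point \emph{crowded} if, for some $j\ge1$, it lies in $Z_{(a,j)}$ for more than $D^{-0.9}s_j$ colors $a$. Since $|Z_{(a,j)}|<s_j$, there are at most $101cD^{0.9}=o(N)$ crowded points. By \eqref{eqN},
$$\sum_{a\in[c]}|Z_{(a,0)}|\le cs_0\le\frac{1/2+\epsilon}{1+5\epsilon}N+c\le(1/2-\epsilon)N+o(N).$$
Delete from $W$ the saturated points, the crowded points, and all the sets $Z_{(a,0)}$. By Claim \ref{balance}(i), the remaining set $W'$ has at least $\epsilon N/2$ points. So it contains more than $KN$ labels.

Call two distinct points $b,b'$ \emph{linked} if $b\in Z_{(a,j+1)}$ and $b'\in Z_{(a',j'+1)}$ for some colors $a,a'$ and some $0\le j,j'\le100$ with $\kappa((a,j),(a',j'))>\theta$. By Claim \ref{kappa}(i), there are at most $dD^{33}\cdot D^{50}$ linked pairs, and each lies in at most one label. Discard the saturated labels, the labels containing a linked pair, and, for each $\alpha$, the members of $\mathcal E_\alpha$ missing $Z_\alpha$. We have discarded at most
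$$dK+dD^{83}+dD^{52}<KN$$
labels. Let $e\subseteq W'$ be a label that remains. Then $e$ is free.

Let $j(a)$ be the largest $j$ with $e\cap Z_{(a,j)}=\emptyset$. It exists because $j=0$ has this property. As $e$ was not discarded, $e\notin\mathcal E_{(a,j(a))}$, which gives (i).

For each $a\in A'$ choose a point $b(a)\in e\cap Z_{(a,j(a)+1)}$. No point of $e$ is crowded. So, for each $b\in e$ and $j\le100$, at most $D^{-0.9}s_{j+1}$ colors have $b(a)=b$ and $j(a)=j$. Summing over $b$ and $j$ gives (ii).

For $j\le99$ we have $D^{-0.9}s_{j+1}\le3D^{-0.7}s_j$. By Claim \ref{kappa}(ii), the colors $a$ with $b(a)=b(a')$ contribute at most $100\cdot27D^{-0.7}$ to the sum in (iii). Since $e$ contains no linked pair, the other colors contribute at most $|A|\theta\le D^{-8}$. This proves (iii). \epf

It remains to choose labels $f_a\in R_a(e)$, $a\in[c]$, no two of which conflict. We first treat the colors in $A$, while leaving room for the others.

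\begin{claim}\label{low}
There are labels $f_a\in R_a(e)$, $a\in A$, whose union $X_0$ is independent in $\Gamma$ and has the following property. For every $a\notin A$, the family $R'_a$ of labels in $R_a(e)$ that do not conflict with $X_0$ satisfies $\mu_a(R'_a)\ge\eta/2$.
\end{claim}

\pf{Claim \ref{low}} For $a'\in A'$ and a label $f$, let $y_{a'}(f)$ be the $\mu_{a'}$-measure of the family of labels conflicting with $f$. The mean of $y_{a'}$ under $\mu_a$ is $\kappa(a,a')$. For $a\in A$, call $f$ \emph{$a$-mild} if $y_{a'}(f)\le D^{-0.1}$ for all $a'\in A'$ with $j(a')\ge j(a)$.

We show that the labels that are not $a$-mild have $\mu_a$-measure at most $\eta/4$. Let $T$ be the set of points with a neighbor in $\bigcup_{a'\in A'}T_{a'}$. Then $|T|\le D^{58}$. If $|f\cap T|\le1$ and $j(a')\ge1$, then
$$y_{a'}(f)\le\sum_{b\in f}\ \sum_{b':\,bb'\in E(\Gamma)}\mu_{a'}[b']\le\frac D{s_1}+D^2\theta\le D^{-0.1}.$$
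By \eqref{two}, the labels with $|f\cap T|\ge2$ have measure at most $D^{116}/K$. Colors $a'$ with $j(a')=0$ matter only if $j(a)=0$. In that case, Markov's inequality, the symmetry of $\kappa$ and Claim \ref{choose}(iii) show that together they exclude measure at most $D^{0.1}D^{-1/2}$. Both bounds are $o(1)$, as required.

Order $A'$ so that $j(a)$ is nondecreasing, and go through the colors $a\in A$ in this order. For $a'\in A'$, let $Y_{a'}$ be the sum of $y_{a'}(f_a)$ over those $a\in A$ preceding $a'$ for which $f_a$ has been chosen. On reaching $a$, stop if $Y_a\ge\eta/4$. Otherwise, the $a$-mild labels in $R_a(e)$ that conflict with no earlier choice have $\mu_a$-measure at least $\eta/2$. Draw $f_a$ from $\mu_a$ conditioned on this family.

Suppose that $a$ precedes $a'$ and $f_a$ is drawn. Then $0\le D^{0.1}y_{a'}(f_a)\le1$, and the mean of $y_{a'}(f_a)$ given the earlier choices is at most $2\kappa(a,a')/\eta$. Since $\exp(t)\le1+2t$ on $[0,1]$, successive conditioning and Claim \ref{choose}(iii) give
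$$\mathbb E\exp(D^{0.1}Y_{a'})\le\exp(4D^{-0.4}/\eta)\le2.$$
So the probability that $Y_{a'}\ge\eta/4$ for some $a'\in A'$ is at most $2D^{26}\exp(-\eta D^{0.1}/4)<1$.

Fix an outcome with $Y_{a'}<\eta/4$ for all $a'\in A'$. Then all $f_a$ with $a\in A$ are chosen, their union $X_0$ is independent, and $\mu_a(R'_a)\ge3\eta/4$ whenever $j(a)=100$. Finally, at most $|A|D^2\le D^{24}$ points have a neighbor in $X_0$. So if $j(a)=101$, then $\mu_a(R'_a)\ge\eta-D^{24}/s_{101}\ge\eta/2$. \epf

\begin{claim}\label{high}
There is an independent set $X_1$ of $\Gamma$ that contains a member of $R'_a$ for every $a\notin A$.
\end{claim}

\pf{Claim \ref{high}} Mark each point independently with probability $q=D^{-2}$. Let $X_1$ be the set of marked points with no marked neighbor. It is independent. For a label $f$ put $\pi_f=\Pr(f\subseteq X_1)$. Since $f$ is independent and its points have at most $D^2$ neighbors in $\Gamma$ in total,
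$$\pi_f\ge q^D(1-q)^{D^2}\ge q^D/4.$$
For distinct labels $f,f'$ it follows that
\begin{equation}\label{pair}
\Pr(f\cup f'\subseteq X_1)\le q^{2D-1}\le16D^2\pi_f\pi_{f'}.
\end{equation}

Fix $a\notin A$. Independently of everything else, retain each $f\in R'_a$ with probability $D^5\mu_a(f)/\pi_f$, which is at most $4D^{2D+5}/K<1$. Let $I_f$ indicate that $f$ is retained and $f\subseteq X_1$. Then $\mathbb EI_f=D^5\mu_a(f)$.

Join two distinct labels if some point of one is at distance at most $2$ in $\Gamma$ from some point of the other. The variable $I_f$ depends only on its own coin and on the marks within distance $1$ of $f$. So this graph satisfies the hypothesis of Theorem \ref{suen}. At most $2D^3$ points are within distance $2$ of a given label, and $\mu_a[b]\le D^{-21}$ for every $b$. Thus the labels joined to a given label have $\mu_a$-measure at most $2D^{-18}$. Using \eqref{pair}, we obtain
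$$m_0\ge\eta D^5/2,\qquad m_1\le16D^2\cdot D^{10}\cdot2D^{-18}=o(1),\qquad m_2\le D^5\cdot2D^{-18}=o(1).$$
By Theorem \ref{suen}, the probability that $X_1$ contains no member of $R'_a$ is at most $\exp(1-\eta D^5/2)$. This is less than $1/c$, because $c<\exp((D+1)^4)$. A union bound over $a$ completes the proof. \epf

For each $a\notin A$ choose $f_a\in R'_a$ with $f_a\subseteq X_1$, and let $X=\bigcup_{a\in[c]}f_a$. By Claims \ref{low} and \ref{high}, $X$ is an independent subset of $U$. Let $a=\varphi(e,X)$. Then $f_a\subseteq X\subseteq U$ contradicts $f_a\in R_a(e)$. This completes the proof of Proposition \ref{core}. \epf

We now attach the core to the blocks. By Proposition \ref{core} and Theorem \ref{sparse}, there is a graph $H'$ of girth greater than $5$ with $\chi(H')>c$ and a homomorphism $x\mapsto(e_x,X_x)$ from $H'$ to $H$. Let $G_1$ be obtained from the disjoint union of $H'$ and $\Gamma$ by joining each $x\in V(H')$ to all points of $e_x$.

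\begin{claim}\label{walk}
The graph $G_1$ has no closed walk of length $5$.
\end{claim}

\pf{Claim \ref{walk}} Suppose that it has one. The walk does not lie entirely in $H'$, by the girth of $H'$. If it has no two consecutive vertices in $H'$, then replacing each $x\in V(H')$ by $e_x$ gives a closed walk of length $5$ in $\Lambda$, which is impossible. So it has a maximal run $x_1,\dots,x_t$ of cyclically consecutive vertices in $H'$ with $2\le t\le4$. We apply \eqref{adj}.

\textbf{Case 1.} $t=4$. The fifth vertex is a point of $e_{x_1}\cap e_{x_4}\subseteq X_{x_2}\cap X_{x_3}=\emptyset$, a contradiction.

\textbf{Case 2.} $t=3$. The other two vertices are adjacent points of $e_{x_1}\cup e_{x_3}\subseteq X_{x_2}$. But $X_{x_2}$ is independent, a contradiction.

\textbf{Case 3.} $t=2$. The walk is $x_1x_2bvb'x_1$ with $b\in e_{x_2}$ and $b'\in e_{x_1}$. If $v$ is a point, then $v$ is adjacent in $\Lambda$ to both $b$ and $b'$. If $v\in V(H')$, then the same is true of $e_v$. So $e_{x_1}$ and $e_{x_2}$ are not compatible, a contradiction. \epf

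Let $G$ be the $n$-vertex graph obtained from $G_1$ by blowing up the $N$ points as equally as possible. It has a homomorphism to $G_1$. Both $C_3$ and $C_5$ contain a closed walk of length $5$, so $G$ is $\{C_3,C_5\}$-free by Claim \ref{walk}. As $H'\subseteq G$, we have $\chi(G)>c$. Every vertex of $G_1$ is adjacent to $D$ points, and $H'$ does not depend on $n$. Hence, by \eqref{eqN}, for large $n$,
$$\delta(G)\ge D\left\lfloor\frac{n-|V(H')|}N\right\rfloor\ge\frac n{(1+7\epsilon)c}.$$
This completes the proof of Theorem \ref{main}(i). \epf

\pf{Theorem \ref{main}(ii)} Call a set of vertices \emph{scattered} if any two of its members have at most $c+2$ common neighbors. A scattered set has at most $c$ vertices, because the neighborhoods of $c+1$ of its members would cover at least
$$(c+1)\gamma n-\binom{c+1}2(c+2)>n$$
vertices. If $xy$ is an edge and $u,v$ are distinct common neighbors of $x$ and $y$, then a common neighbor of $u$ and $v$ outside $\{x,y\}$ would complete a $C_5$. So $N(x)\cap N(y)$ is scattered, and adjacent vertices have at most $c$ common neighbors.

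Let $\{v_1,\dots,v_m\}$ be a maximal scattered set, so $m\le c$. By maximality and $\delta(G)>c+2$, the sets
$$V_i=\{x:|N(x)\cap N(v_i)|>c+2\},\qquad i\in[m],$$
cover $V(G)$. Suppose that $xy$ is an edge inside $V_i$. By the previous paragraph, $v_i\notin\{x,y\}$. Choose $x'\in(N(x)\cap N(v_i))\setminus\{y\}$ and $y'\in(N(y)\cap N(v_i))\setminus\{x,x'\}$. Then $v_ix'xyy'v_i$ is a $C_5$, a contradiction. So each $V_i$ is independent, and $\chi(G)\le c$. \epf

\pf{Theorem \ref{main}(iii)} Put $\delta=\delta(G)$ and $s=\lceil M^{1/8}\rceil$. Start with $L=V(G)$. While some vertex $v$ has $|B_2(v)\cap L|>s\delta$, delete $B_2(v)$ from $L$, and color the uncolored vertices of $B_3(v)$ with $4k$ new colors by Lemma \ref{ball}. There are at most $M/s$ steps, so at most $4kM^{7/8}$ colors are used. At the end,
\begin{equation}\label{small}
|B_2(v)\cap L|\le s\delta\quad\text{for every }v\in V(G).
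\end{equation}
Let $Y$ be the set of uncolored vertices. Each $y\in Y$ has $N(y)\subseteq L$.

\begin{claim}\label{local}
The graph $G[Y]$ has a proper coloring $\psi$ with at most $8ksM$ colors in which every neighborhood receives at most $32ks^3$ colors.
\end{claim}

\pf{Claim \ref{local}} For $y\in Y$ choose $S_y\subseteq N(y)$ with $|S_y|=\delta$. Let $Y_0\subseteq Y$ be maximal such that $|S_y\cap S_{y'}|\le\delta/(4s)$ for all distinct $y,y'\in Y_0$. Every vertex $v$ lies in fewer than $2s$ of the sets $S_y$ with $y\in Y_0$. Indeed, $2s$ such sets would lie in $B_2(v)\cap L$ and cover at least $2s\delta-\binom{2s}2\delta/(4s)>s\delta$ vertices, contrary to \eqref{small}. In particular, $|Y_0|\le2sM$.

By maximality, for each $y\in Y$ there is $h(y)\in Y_0$ with $|S_y\cap S_{h(y)}|>\delta/(4s)$. If $y\in Y$ is adjacent to $x$, then $S_y\subseteq B_2(x)\cap L$. So $S_{h(y)}$ has more than $\delta/(4s)$ vertices in $B_2(x)\cap L$. By \eqref{small} and double counting, $h$ takes at most $2s\cdot s\delta/(\delta/(4s))=8s^3$ values on $N(x)\cap Y$. Each fiber $h^{-1}(v)$ lies in $B_2(v)$. Color each fiber with its own $4k$ colors by Lemma \ref{ball}. \epf

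We finish with Linial's color reduction \cite{Lin}. Let $q=\lceil8ksM\rceil$ and $t=32ks^3$, and regard $\psi$ as a map to $[q]$. Take $r=\lceil3(t+1)^2\ln q\rceil$ independent random sets $P_1,\dots,P_r\subseteq[q]$, each containing every element independently with probability $1/(t+1)$.

There are at most $q^{t+1}$ pairs $(a,J)$ with $a\in[q]$, $J\subseteq[q]\setminus\{a\}$ and $|J|\le t$. For each such pair, a given $P_i$ contains $a$ and misses $J$ with probability greater than $1/(3(t+1))$. By a union bound, we can fix the sets so that every pair has such an $i$. Color $y\in Y$ with an index $i$ such that $P_i$ contains $\psi(y)$ and misses $\psi(N(y)\cap Y)$. This is a proper coloring of $G[Y]$. Therefore
$$\chi(G)\le4kM^{7/8}+r=4kM^{7/8}+O\big(M^{3/4}\ln(2M)\big)=O(M^{7/8}).$$
This completes the proof of Theorem \ref{main}. \epf

\section*{Remarks}

Complete bipartite blocks, which are optimal in \cite{YP,YPY}, would lose a factor of $2$ in Theorem \ref{main}(i). Suppose that $G$ is $\{C_3,C_5\}$-free and that every vertex has a neighbor in one of $m$ complete bipartite subgraphs. For one of these subgraphs, let $P$ and $Q$ be the sets of vertices with a neighbor in its first and second side. Then $P$ and $Q$ are disjoint and independent, and no vertex has neighbors in both. So a coloring of any set of vertices outside $P\cup Q$ can be modified to cover $P\cup Q$ with one extra color: give $Q$ color $1$, and give the new color to $P$ and to the vertices of color $1$ with a neighbor in $Q$. By induction, $\chi(G)\le m+1$. If the blocks are disjoint and have sides of size at least $\delta(G)$, this gives $\chi(G)\le n/(2\delta(G))+1$. In our proof, the girth of $\Gamma$ removes this obstacle through Claim \ref{kappa}(ii).

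Theorem \ref{mainn} is an asymptotic result, and we have not tried to optimize its error term. It does not give the exact value of $\delta_\chi(C_5,c)$ for any fixed $c\ge3$. In particular, it does not decide whether $\delta_\chi(\{C_3,C_5\},3)<1/5$, a question from \cite{BFMPS}. For longer odd cycles we do not expect the exponent $8/7$ to be sharp, and it would be interesting to find the order of magnitude of $\delta_\chi(C_7,c)$.

\end{document}
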